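\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact stability threshold of light-envelope solitons in nonlocal nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental solitons of the nonlocal nonlinear Schr\"odinger equation with the Gaussian response are classified in every transverse dimension $D$, without approximating their profile by a trial function. Each positive propagation constant carries a unique soliton, which is nondegenerate. For $D\ge3$ the power has exactly one critical point along the branch, and a soliton is orbitally stable if and only if its degree of nonlocality $\sigma$ exceeds a single threshold $\sigma_*$. The threshold satisfies $(D-2)/4<\sigma_*^2<(D-2)/2$, and $\sigma_*^2/D\to1/4$ as $D\to\infty$. The known variational criterion $\sigma^2>(D-2)/4$ is thus necessary and asymptotically sharp, but not sufficient. The main step shows, by means of a random electrical network, that the mean induced refractive index is a concave function of the propagation constant. The same step proves the single turning point recently conjectured for the three-dimensional Yukawa response.
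\end{abstract}

\maketitle

\section{Introduction}

A light-envelope $\varphi(\mathbf r,z)$ in a nonlocal Kerr medium obeys the nonlocal nonlinear Schr\"odinger equation (NNLSE)
\begin{equation}\label{nnlse}
i\frac{\partial\varphi}{\partial z}+\nabla^2\varphi+(R*|\varphi|^2)\varphi=0,\qquad \mathbf r\in\mathbb R^D,
\end{equation}
where $R$ is the response function and $*$ denotes convolution. The cases $D=1,2$ describe beams, and $D=3$ describes pulsed beams. Except in Sec.~\ref{yukawa} the response is Gaussian. We measure lengths in units of its width $w_m$ and rescale $z$ and $\varphi$, so that $R=e^{-r^2}$. For a profile $f$ we put
\begin{gather*}
P=\int|f|^2,\qquad K=\int|\nabla f|^2,\qquad I=\int(R*|f|^2)|f|^2,\\
G=\int[(r^2R)*|f|^2]\,|f|^2,\qquad k=K/P,\qquad \alpha=G/I .
\end{gather*}
The power $P$ and the Hamiltonian $H=K-I/2$ are conserved. Solutions in the Sobolev space $H^1$ are global, since the nonlinearity is locally Lipschitz there and $I\le P^2$. We define the degree of nonlocality $\sigma$ by
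\begin{equation}\label{sigma}
\alpha=\frac{D}{2(1+\sigma^2)} .
\end{equation}
For a Gaussian profile $e^{-r^2/q_w^2}$ this is the usual ratio $\sigma=w_m/q_w$.

By a soliton we mean a solution $\varphi=e^{i\lambda z}u$ with $\lambda>0$ and a positive $u\in H^1$, so that
\begin{equation}\label{sol}
-\nabla^2u+\lambda u=nu,\qquad n=R*u^2 .
\end{equation}
It is called stable if every solution starting sufficiently close to $u$ in $H^1$ stays, for all $z$, within any prescribed distance of the orbit $\{e^{i\theta}u(\cdot-\mathbf r_0)\}$. Otherwise it is unstable.

Bang \emph{et al.}~\cite{Bang} proved that nonlocality prevents collapse, and studied the solitons with a Gaussian trial function. Liang \emph{et al.}~\cite{Liang} reduced the motion of such a trial function to that of a particle in a generalized potential. They identified stable solitons with its minima and obtained the criterion
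\begin{equation}\label{old}
\sigma^2>\tfrac14(D-2),
\end{equation}
in agreement with the Vakhitov--Kolokolov criterion~\cite{VK} for the trial family. These stability conclusions are approximate.

Exact results are available for other responses. Uniqueness and nondegeneracy are classical for the Coulomb kernel~\cite{Lieb,Lenzmann}, and were recently extended to Riesz kernels~\cite{Fan,Xia}. For such kernels scaling makes $P$ a power of $\lambda$, so no threshold occurs. The closest work concerns the Yukawa kernel, for which Chen and Wang proved uniqueness and nondegeneracy~\cite{ChenWang}. For $D=3$, Lv and Zhang~\cite{Lv} then showed that the solitons with $H\le0$ are stable and that $P(\lambda)$ is not monotone. They conjectured that $P(\lambda)$ has exactly one critical point (Remark 1.8 of Ref.~\cite{Lv}). To our knowledge, for the Gaussian response with $D\ge3$ neither uniqueness nor the number of stability changes has been established.

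The following results are proved here. A dot denotes $d/d\lambda$.
\begin{enumerate}
\item[(A)] For all $D\ge1$ and $\lambda>0$ there is exactly one soliton $u_\lambda$, up to translation. It is nondegenerate and analytic in $\lambda$. Along the branch $\sigma^2$ increases strictly from $\max\{0,(D-4)/4\}$ to $\infty$.
\item[(B)] The mean induced index $I/P$ is a complete Bernstein function of $\lambda$, and is strictly concave.
\item[(C)] For $D\ge3$ the power has exactly one critical point $\lambda_*$, and $\ddot P(\lambda_*)>0$. The soliton is stable for $\lambda>\lambda_*$ and unstable for $\lambda\le\lambda_*$. The value $\sigma_*=\sigma(\lambda_*)$ satisfies
\begin{equation}\label{window}
\frac{D-2}{4}<\sigma_*^2<\frac{D-2}{2},\qquad \lim_{D\to\infty}\frac{\sigma_*^2}{D}=\frac14 .
\end{equation}
For $D\le2$ every soliton is stable.
\item[(D)] For the Yukawa response with $D=3$, the power also has exactly one critical point, a nondegenerate minimum.
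\end{enumerate}

Section~\ref{unique} proves uniqueness, and Sec.~\ref{branch} completes the proof of (A). The electrical network leading to (B) is introduced in Sec.~\ref{network}. In Sec.~\ref{application} these results are applied to the stability of both kinds of solitons. Section~\ref{remarks} contains two remarks, the first of which proves the limit in Eq.~(\ref{window}), and Sec.~\ref{conclusion} concludes.

\section{Proof of the uniqueness of the soliton}\label{unique}

We write $\mathcal G=(-\nabla^2+\lambda)^{-1}$ and $\langle f,g\rangle=\int(\nabla f\cdot\nabla g+\lambda fg)$, with the norm $\|\cdot\|$. Solitons are critical points of $S=K+\lambda P-I/2$. Varying the amplitude and the width gives $K+\lambda P=I$ and $2K=G$. Hence every soliton satisfies
\begin{equation}\label{virial}
\lambda=k\left(\frac2\alpha-1\right),\qquad \frac IP=\lambda+k=\frac4D\,k(1+\sigma^2).
\end{equation}
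The plan is to enclose any soliton between two ordered solitons, and to show that Eq.~(\ref{virial}) forces the latter to coincide.

\subsection{Symmetry and iteration}\label{iteration}

The index $n$ is smooth, integrable and tends to zero. Hence $u$ is smooth and decays exponentially together with its derivatives.

Radial symmetry follows by moving planes, as in Ref.~\cite{MaZhao}. Let a bar denote reflection in the boundary of a half-space $\Sigma$, and put $d=(u-\bar u)_+1_\Sigma$ and $\Omega=\{d>0\}$. Since $R$ is radially decreasing, $n-\bar n\le2R*(ud)\le2\int ud$ on $\Sigma$. Testing the difference of the two equations with $d$ gives
\[
\|d\|^2\le\int nd^2+2\Big(\int ud\Big)^2\le C\left(\|n\|_{L^{D+1}(\Omega)}+\|u\|_{L^2(\Omega)}^2\right)\|d\|^2 .
\]
So $d=0$ whenever the bracket is small, in particular for distant half-spaces. If $d=0$ and $u\not\equiv\bar u$, the strong maximum principle gives $u<\bar u$ in $\Sigma$. The bracket is then small for neighboring planes, and the plane can be moved further. Thus it stops only at a plane of symmetry, and $u$ is radially decreasing about a point, which we take as the origin.

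It follows that $n$ is strictly decreasing and $n(0)>\lambda$. The radial equation shows that $-u'/u$ is positive for $r>0$, behaves as $[n(0)-\lambda]r/D$ at the origin, and tends to $\sqrt\lambda$ at infinity. Therefore
\begin{equation}\label{logder}
c\min(r,1)\le-u'/u\le Cr .
\end{equation}

Next we use an iteration of Petviashvili type~\cite{Pet},
\begin{equation}\label{iter}
f_{j+1}=\mathcal Mf_j/\|\mathcal Mf_j\|,\qquad \mathcal Mf=\mathcal G[(R*f^2)f],
\end{equation}
where $f_0$ is positive, radially nonincreasing and normalized. These properties pass to every $f_j$. Since $R$ and its Fourier transform are positive, $I$ is a convex functional, with gradient $4\mathcal Mf$. As in the generalized power method~\cite{Journee},
\[
I(f_{j+1})-I(f_j)\ge2\|\mathcal Mf_j\|\,\|f_{j+1}-f_j\|^2,\qquad \|\mathcal Mf_j\|\ge I(f_j)\ge I(f_0).
\]
Because $I(f_j)$ is bounded, $f_{j+1}-f_j\to0$. Bounded sets of radially nonincreasing functions in $H^1$ are precompact in $L^q$ for $q$ slightly above $2$. On such sets $f\mapsto(R*f^2)f$ is continuous from $L^q$ to $L^2$, by the Young and H\"older inequalities. Consequently, \emph{the sequence $f_j$ is precompact in $H^1$, and each of its limit points is a multiple of a soliton}. In particular, solitons exist.

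The map $\mathcal M$ also preserves the relation ``$f/g$ is nonincreasing in $r$'' between positive radial functions. Products clearly preserve it, and so does any integral kernel that is totally positive of order two~\cite{Karlin}. The spherical mean of $R(\mathbf r-\mathbf r')$ is
\begin{equation}\label{series}
e^{-r^2-r'^2}\sum_{j\ge0}\frac{(rr')^{2j}}{j!\,(D/2)_j},
\end{equation}
where $(\cdot)_j$ is the rising factorial. It is totally positive because its coefficients are positive. The radial kernel of $\mathcal G$ is $g_1(\min(r,r'))\,g_2(\max(r,r'))$, with positive $g_1,g_2$ and increasing $g_1/g_2$, and is totally positive as well.

\subsection{An order among Gaussian mixtures}

We call $f$ a mixture if $f=\int_{[0,\infty)}e^{-ar^2}\mu_f(da)$ with a finite nonzero positive measure $\mu_f$. A related representation was used for the polaron path measure in Ref.~\cite{MV}. For $s>0$, let $E_f^s$ be the expectation for the law proportional to $e^{-as}\mu_f(da)$. We write $f\succeq g$ if
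\[
E_f^s\phi\ge E_g^s\phi\quad\text{for all $s>0$ and all bounded nondecreasing $\phi(a)$.}
\]
At $r^2=s$ we have $-d\log f/ds=E_f^sa$, so $f\succeq g$ implies that $f/g$ is nonincreasing. The order has four further properties.

(i) Let $W(a)=\int e^{-ay^2}\omega(\mathbf y)\,d^D\mathbf y$, where $\omega>0$ is integrable. \emph{If $f\succeq g$, the law proportional to $W\mu_f$ is stochastically larger than the law proportional to $W\mu_g$.} Indeed, the expectations of $\phi$ satisfy
\[
\frac{\int(E_f^{y^2}\phi)f\omega}{\int f\omega}\ge\frac{\int(E_g^{y^2}\phi)f\omega}{\int f\omega}\ge\frac{\int(E_g^{y^2}\phi)g\omega}{\int g\omega}.
\]
The last step is Chebyshev's inequality, as both $f/g$ and $E_g^{y^2}\phi$ are nonincreasing in $y$.

(ii) \emph{If $f_1\succeq g_1$ and $f_2\succeq g_2$, then $f_1f_2\succeq g_1g_2$. If $f\succeq g_1$ and $f\succeq g_2$, then $f\succeq g_1+g_2$.} For each $s$, a product corresponds to adding independent exponents, and a sum to a convex combination of laws.

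(iii) \emph{The operators $R*$ and $\mathcal G$ preserve mixtures and the order.} We have
\begin{equation}\label{heat}
e^{\ell\nabla^2}e^{-ar^2}=(1+4\ell a)^{-D/2}e^{-a'r^2},\qquad a'=\frac a{1+4\ell a},
\end{equation}
together with $R*{}=\pi^{D/2}e^{\nabla^2/4}$ and $\mathcal G=\int_0^\infty e^{-\lambda\ell}e^{\ell\nabla^2}d\ell$. Let $T$ be either operator. The law defining $E_{Tf}^s$ is sampled in two steps. First $a$ is drawn from $W\mu_f$, where $W(a)$ is the value of $Te^{-ar^2}$ at $r^2=s$. This weight is of the form allowed in (i). Then $a'$ is drawn given $a$.

It suffices to check that the second step is stochastically increasing in $a$. For $R*$ it is the increasing map $a'=a/(1+a)$. For $\mathcal G$ and $a>0$, the variable $\tau=1/(4a')$ has a density proportional to $e^{-\lambda\tau}\tau^{-D/2}e^{-s/4\tau}$ on $\tau>1/(4a)$. Thus $a'$ has a fixed law conditioned on $a'<a$, which increases with $a$. For $a=0$ we have $a'=0$. This also shows that $\mu_{\mathcal Gf}$ has no atoms in $(0,\infty)$.

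(iv) Let $h$ be a mixture in the Schwartz class, and put $\kappa(f,h)=-\int f\nabla^2h\big/\int fh$. \emph{If $f\succeq g$, then $\kappa(f,h)\ge\kappa(g,h)$, strictly unless $f$ and $g$ are proportional.} In fact $\kappa(f,h)$ is the expectation of
\[
\phi(a)=\frac{\int p^2e^{-p^2/4a}\,\hat h\,d^D\mathbf p}{\int e^{-p^2/4a}\,\hat h\,d^D\mathbf p},\qquad\phi(0)=0,
\]
for the law in (i) with $\omega=h$. Since the Fourier transform $\hat h$ is positive, $\phi$ is bounded and strictly increasing. Equality therefore forces the two ordered laws to be equal.

\subsection{Comparison of two solitons}

Let $u$ and $\tilde u$ be centered solitons with the same $\lambda$. We start the iteration (\ref{iter}) from the normalized multiples of
\[
f_0^+=e^{-Ar^2},\qquad f_0^-=\int_0^\epsilon a^De^{-ar^2}da,\qquad \epsilon<A .
\]
Both belong to $H^1$, and $f_0^+\succeq f_0^-$. Moreover, $-(f_0^-)'/f_0^-\le\min\{2\epsilon r,2(D+1)/r\}$. By Eq.~(\ref{logder}), for large $A$ and small $\epsilon$ the ratios $f_0^+/u$ and $u/f_0^-$ are nonincreasing, and the same holds for $\tilde u$.

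All these relations persist under the iteration. Along a common subsequence $f_j^\pm$ converge to multiples of solitons $u^\pm$, pointwise for $r>0$ by monotonicity. The continuity theorem for Laplace transforms shows that $u^\pm$ are mixtures and that $u^+\succeq u^-$.

Since $r^2R=\frac D2R+\frac14\nabla^2R$, we have
\begin{equation}\label{kalpha}
k=\kappa(u,u),\qquad \alpha=\frac D2-\frac14\kappa(u^2,R*u^2).
\end{equation}
For Schwartz mixtures both $\kappa(f,h)$ and $\kappa(f,R*h)$ are symmetric in $f$ and $h$. Suppose that $u^+$ and $u^-$ are not proportional. Applying (iv) to one argument at a time gives $k^+>k^-$ and $\alpha^+\le\alpha^-$. This contradicts the first of Eqs.~(\ref{virial}), because $\lambda>0$ is the same for both.

Hence $u^+$ and $u^-$ are proportional, and so are the enclosed functions $u$ and $\tilde u$. Equation~(\ref{sol}) fixes the amplitude. Consequently, \emph{the soliton is unique and is a mixture, and the whole sequence (\ref{iter}) converges to $u_\lambda/\|u_\lambda\|$}.

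\section{Linearized equation and the soliton branch}\label{branch}

By symmetric rearrangement and the compactness used above, $I(f)/\|f\|^4$ has a nonnegative maximizer. It is a multiple of $u=u_\lambda$ by uniqueness. Hence
\begin{equation}\label{sharp}
I(f)\le[K(f)+\lambda P(f)]^2/I(u_\lambda)\qquad\text{for all }f\in H^1 .
\end{equation}
The real linearization of Eq.~(\ref{sol}) is
\[
L=(-\nabla^2+\lambda)(1-\mathcal B),\qquad \mathcal B\xi=\mathcal G[n\xi+2uR*(u\xi)].
\]
The operator $\mathcal B$ is compact, nonnegative and self-adjoint for $\langle\cdot,\cdot\rangle$, and $\mathcal Bu=3u$. The second-order condition for the maximum gives $\mathcal B\le1$ on $u^\perp$.

\subsection{Nondegeneracy}

Let $\mathcal C$ be the set of mixtures $\xi\in H^1$ with $u\succeq\xi$. Properties (ii) and (iii) give $\mathcal{BC}\subset\mathcal C$.

The span of $\mathcal C$ is dense among radial functions. Indeed, $\mathcal C$ contains all nonzero truncations $\int_{a\le b}e^{-ar^2}\mu_u(da)$. If a radial $h$ is orthogonal to them, then $\langle h,e^{-ar^2}\rangle=0$ for $\mu_u$-almost every $a$. This function is analytic in $a>0$ and $\mu_u$ has no atoms, so it vanishes identically, and $h=0$.

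The derivatives of the functionals $k$ and $\alpha$ at $u$ are continuous linear forms that vanish on $u$. For $\xi\in\mathcal C$ they read
\begin{equation}\label{dk}
dk[\xi]=\frac2P\int u\xi\Big(n-\frac IP\Big),\qquad
d\alpha[\xi]=\frac{\int nu\xi}{I}\,[\kappa(u^2,n)-\kappa(u\xi,n)],
\end{equation}
and the first formula holds for every real $\xi$. By Chebyshev's inequality, $dk[\xi]<0$ whenever $\xi/u$ is nondecreasing and nonconstant. By (iv), $d\alpha[\xi]>0$ for every $\xi\in\mathcal C$ not proportional to $u$.

Suppose that $L$ has a nontrivial radial kernel. Some $\zeta\in\mathcal C$ then has a nonzero orthogonal projection $\xi$ on it. By the spectral theorem, $\xi=\lim_j(\mathcal B^j\zeta-c_ju)$ for suitable constants $c_j$. Thus $\xi/u$ is nondecreasing and nonconstant, so that $dk[\xi]<0$, while $d\alpha[\xi]\ge0$. The functional $k(2/\alpha-1)$ therefore has a strictly negative derivative along $\xi$.

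On the other hand, for any profile
\[
k\Big(\frac2\alpha-1\Big)-\lambda=\frac1P\Big[\frac IG(2K-G)-(K+\lambda P-I)\Big].
\]
Both parentheses on the right vanish at $u$. Their derivatives along $\xi$ are $2\int\xi L(\mathbf r\cdot\nabla u+Du/2)$ and $\int\xi Lu$, and these vanish because $L\xi=0$. This contradiction shows that the radial kernel is trivial.

The other modes are treated by a Perron--Frobenius argument (compare Ref.~\cite{Lenzmann}). Take a hyperplane through the origin with normal $\mathbf e$. On functions that are odd under the reflection in it, the form of $L$ is nonnegative. Its nonlocal part has the kernel $R(\mathbf r-\mathbf r')-R(\mathbf r-\bar{\mathbf r}')>0$ on a half-space. An odd zero mode must have one sign there, since otherwise the odd extension of its modulus would make the form negative. So it cannot be $L^2$-orthogonal to $\mathbf e\cdot\nabla u$ unless it vanishes. A zero mode orthogonal to all $\partial_iu$ is therefore even under every such reflection, hence radial, hence zero. Consequently,
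\begin{equation}\label{kernel}
\ker L=\operatorname{span}\{\partial_1u,\dots,\partial_Du\}.
\end{equation}

The implicit function theorem now gives a local analytic branch of radial solutions. They stay positive, because each is an eigenfunction of $-\nabla^2-n$ whose eigenvalue continues the isolated lowest one. By uniqueness, $u_\lambda$ is analytic in $\lambda$.

\subsection{Monotonicity and range}

Differentiation of Eq.~(\ref{sol}) gives $(1-\mathcal B)\dot u=-\mathcal Gu$. Since $n\succeq1$, we have $u=\mathcal G(nu)\succeq\mathcal Gu$. Thus $\mathcal Gu\in\mathcal C$, and it is not proportional to $u$. On radial functions orthogonal to $u$ the norm of $\mathcal B$ is below one. Modulo multiples of $u$, therefore, $\dot u=-\sum_{j\ge0}\mathcal B^j\mathcal Gu$. The signs found after Eq.~(\ref{dk}) yield
\[
\dot k>0,\qquad\dot\alpha<0,\qquad \beta\equiv\frac{d\log\sigma^2}{d\log k}>0 .
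\]
We may use $k$ as the parameter, and we put $F(k)=I/P^2$ along the branch. By Eq.~(\ref{sharp}), $F(k)$ is the maximum of $I(f)/P(f)^2$ over all profiles with $K(f)/P(f)=k$. Gaussian profiles give
\begin{equation}\label{FG}
(1+D/k)^{-D/2}\le F(k)\le1 .
\end{equation}

Dilations of the soliton at $k=k_1$ give a second lower bound. For this soliton write
\[
(u^2*u^2)/P^2=\int(c/\pi)^{D/2}e^{-cr^2}\varpi(dc),
\]
where $\varpi$ is a probability measure. It is not a point mass, since $u$ is not Gaussian. Then
\[
F(k)\ge F_1(k)=\int(1-x)^{D/2}\varpi(dc),\qquad x=\frac{k_1}{k_1+ck},
\]
with equality at $k_1$. Let $\bar x$ and $\operatorname{Var}x$ refer to the law proportional to $(1-x)^{D/2}\varpi$. Direct differentiation gives
\[
\frac{d\log F_1}{d\log k}=\frac D2\bar x,\qquad
\frac{d\bar x}{d\log k}=\Big(\frac D2+1\Big)\operatorname{Var}x-\bar x(1-\bar x),
\]
and $\bar x=1/(1+\sigma^2)$ at $k_1$. We compare the first and second derivatives of $\log F$ and $\log F_1$ at their point of contact. The first comparison gives $d\log F/d\log k=\alpha$. The second gives $-\beta\bar x(1-\bar x)>-\bar x(1-\bar x)$. Hence
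\begin{equation}\label{beta}
\frac{d\log F}{d\log k}=\alpha,\qquad F'(k)=\frac2P,\qquad 0<\beta<1 .
\end{equation}

As $\beta<1$, the ratio $\sigma^2/k$ decreases, so Eq.~(\ref{virial}) implies $k\to\infty$ as $\lambda\to\infty$. Then $F\to1$ by Eq.~(\ref{FG}). Consequently $\alpha\to0$ and $\sigma\to\infty$.

For $k\ge k_1$ we also have $\sigma^2\le k\sigma_1^2/k_1$, where $\sigma_1=\sigma(k_1)$. Integrating $\alpha\,d\log k$ from $k$ to infinity gives $F(k)\le[1+k_1/(\sigma_1^2k)]^{-D/2}$. Comparison with Eq.~(\ref{FG}) shows that on the whole branch
\begin{equation}\label{ksig}
k\le D\sigma^2 .
\end{equation}

As $\lambda\to0$, let $k\to k_0$ and $\alpha\to\alpha_0$. Equations~(\ref{virial}) and (\ref{kalpha}) give $\alpha_0\le m\equiv\min(2,D/2)$. If $k_0>0$, Eq.~(\ref{virial}) forces $\alpha_0=2=m$. If $k_0=0$, then $F\ge ck^{\alpha_0}$ for small $k$ by Eq.~(\ref{beta}). The Young and Gagliardo--Nirenberg--Sobolev inequalities give $F\le Ck^m$, so again $\alpha_0=m$. By Eq.~(\ref{sigma}), $\sigma^2\to\max\{0,(D-4)/4\}$. This completes the proof of (A).

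\section{Proof of the concavity by an electrical network}\label{network}

A Stieltjes function of $\lambda>0$ has the form $c/\lambda+b+\int_{(0,\infty)}(\lambda+t)^{-1}\nu(dt)$, with $c,b\ge0$ and a positive measure $\nu$. A complete Bernstein function is $\lambda$ times a Stieltjes function. We need two facts from Chaps.~2, 6 and 7 of Ref.~\cite{SSV}. Both classes are convex cones closed under finite pointwise limits. A nonzero function is complete Bernstein if and only if its reciprocal is Stieltjes.

In particular, nonzero complete Bernstein functions are preserved by the parallel and series rules for conductances,
\begin{equation}\label{rules}
(x,y)\mapsto x+y,\qquad (x,y)\mapsto(x^{-1}+y^{-1})^{-1}.
\end{equation}
This refines the classical concavity of network conductances~\cite{Shannon}.

Start the iteration from $e^{-r^2}$ for every $\lambda$. Put $f_j=\mathcal M^je^{-r^2}$, without normalization, and $h_j=(R*f_j^2)f_j$. By Sec.~\ref{unique}, suitable multiples of $h_j$ converge to $nu$ in $L^2$. Since $\mathcal G(nu)=u$,
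\begin{equation}\label{ratio}
Q_j(\lambda)\equiv\frac{\int h_j\mathcal G^2h_j}{\int h_j\mathcal Gh_j}\longrightarrow\frac PI .
\end{equation}
We shall show that each $Q_j$ is a Stieltjes function.

Write every $\mathcal G$ in the denominator, including those inside $h_j$, as an integral of heat kernels. The result is
\[
\int h_j\mathcal Gh_j=\int Z(\ell)\prod_ee^{-\lambda\ell_e}d\ell_e ,
\]
where $Z$ is a bounded Gaussian integral on a finite tree. The vertices of the tree are the integration points, and each leaf carries a factor $e^{-r^2}$. Each $\mathcal G$ contributes an edge $e$ of variable length $\ell_e$. Each $R$ contributes an edge of fixed length $1/4$.

Let $e=0$ be the central edge. Since $\mathcal G^2=\int\ell e^{-\lambda\ell}e^{\ell\nabla^2}d\ell$, the ratio $Q_j$ is the mean of $\ell_0$ for the probability density
\[
\Pi_\lambda(\ell)\propto Z(\ell)\,e^{-\lambda\sum_e\ell_e}.
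\]

Cutting an edge $e$ divides the tree into two parts. After integration these are multiples of Gaussians $e^{-r^2/4\tau_1}$ and $e^{-r^2/4\tau_2}$ at the two ends of $e$. Hence, as a function of $\ell_e$ alone,
\begin{equation}\label{cut}
Z\propto(\ell_e+\tau_1+\tau_2)^{-D/2}.
\end{equation}
Multiplying Gaussians adds the values of $1/\tau$. Passing along an edge adds its length to $\tau$, by Eq.~(\ref{heat}). Therefore
\[
b_e=(\ell_e+\tau_1+\tau_2)^{-1}
\]
is built from the conductances $c_f=1/\ell_f$ and positive constants by the rules (\ref{rules}). It is bounded by $b_{\max}$, defined as four times the number of leaves.

We now sample $\Pi_\lambda$ by a Markov chain, using data augmentation~\cite{Tanner}. To update the edge $e$, draw a gamma variable $\gamma$ of shape $D/2$ and an exponential variable $\varepsilon$, both of unit rate and independent of everything else. Then make the replacement
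\begin{equation}\label{update}
c_e\longrightarrow\frac{\lambda+\gamma\,b_e(c)}{\varepsilon}.
\end{equation}

This step preserves $\Pi_\lambda$. To see it, fix the other lengths and consider the joint density of $(\ell_e,y)$ proportional to
\[
e^{-\lambda\ell_e}\,y^{D/2-1}e^{-y(\ell_e+\tau_1+\tau_2)}.
\]
By Eq.~(\ref{cut}), its $\ell_e$-marginal is the conditional law under $\Pi_\lambda$. Given $\ell_e$, the variable $y$ is distributed as $\gamma b_e$. Given $y$, the length is distributed as $\varepsilon/(\lambda+y)$. Equation~(\ref{update}) performs these two conditional draws in turn.

Let one sweep update all variable edges once, in a fixed order. Whatever the current state, the new $\ell_e$ has a density at least
\[
\lambda\,\mathbb E\,e^{-(\lambda+\gamma b_{\max})\ell_e}>0 .
\]
The sweep therefore satisfies Doeblin's condition, and for each $\lambda$ the chain converges to $\Pi_\lambda$ in total variation. After any sweep $\ell_0\le\varepsilon/\lambda$, which gives uniform integrability. Hence the mean of $\ell_0$ converges to $Q_j(\lambda)$.

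Finally, start from $c_e=1$, and use the same random numbers for all $\lambda$. By Eqs.~(\ref{rules}) and (\ref{update}), at every step and in every realization each $c_e$ is a complete Bernstein function of $\lambda$. Thus $\ell_0=1/c_0$ is Stieltjes. So are its mean, the limit $Q_j$, and the limit $P/I$ in Eq.~(\ref{ratio}). Consequently,
\begin{equation}\label{cbf}
\frac IP=k_0+b\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+t}\,\nu(dt),\qquad k_0,b\ge0,\quad\nu\ge0 .
\end{equation}

For the Gaussian response $k/\lambda=\alpha/(2-\alpha)\to0$ as $\lambda\to\infty$, so $b=1$. Since $\dot k>0$, the measure $\nu$ is nonzero. We obtain
\begin{equation}\label{concave}
\ddot k=-2\int\frac{t\,\nu(dt)}{(\lambda+t)^3}<0,
\end{equation}
which proves (B).

\section{Application to the stability of light-envelopes}\label{application}

On the branch $S=I/2$ and $\dot S=P$. Differentiating $I/P=\lambda+k$ therefore gives
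\begin{equation}\label{slope}
\dot P=\frac{P^2}{I}\,(1-\dot k).
\end{equation}

\subsection{The Gaussian response}

Differentiation of the second of Eqs.~(\ref{virial}) with respect to $k$ gives $1+1/\dot k=(4/D)[1+(1+\beta)\sigma^2]$. Hence $\dot P$ has the sign of
\begin{equation}\label{exact}
(1+\beta)\sigma^2-\frac{D-2}{2}.
\end{equation}
For $D\le2$ this is always positive. For $D\ge3$ the bounds $0<\beta<1$ make it negative at $\sigma^2=(D-2)/4$ and positive at $\sigma^2=(D-2)/2$. Both values occur on the branch, by (A).

Equations~(\ref{concave}) and (\ref{slope}) now show that $\dot P$ has exactly one zero $\lambda_*$, that $\ddot P(\lambda_*)>0$, and that the inequalities in Eq.~(\ref{window}) hold.

Since $P=(\lambda+k)/F\ge\lambda$, each power above $P(\lambda_*)$ belongs to exactly one soliton with $\lambda>\lambda_*$ and to at most one other. For $D=3$ the other always exists, because $P=2k/(\alpha F)\ge ck^{-1/2}\to\infty$ as $\lambda\to0$.

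It remains to relate $\dot P$ to the propagation. We use the energy method of Refs.~\cite{Weinstein,GSS}, in a form that also covers $\lambda_*$, following the ideas of Refs.~\cite{Ohta,Maeda}. The least Hamiltonian at power $P_0$ and at given $k>k_0$ is
\begin{equation}\label{potential}
V(k)=P_0k-\tfrac12P_0^2F(k),\qquad V'(k)=P_0\vartheta,\qquad \vartheta\equiv1-\frac{P_0}{P(k)} .
\end{equation}
It is attained by $\psi_k=[P_0/P(k)]^{1/2}u$, where $u$ is the soliton with that value of $k$. The function $V$ is the exact generalized potential, and its stationary points are the solitons of power $P_0$.

Let $f$ lie in a small neighborhood of a soliton orbit, with $P(f)=P_0$ and $K(f)=P_0k$. Then, with a locally uniform $c>0$,
\begin{equation}\label{coercive}
H(f)\ge V(k)+c\,\operatorname{dist}(f,\text{orbit of }\psi_k)^2 .
\end{equation}
Indeed, the multiple $\tilde f=[P(k)/P_0]^{1/2}f$ has the same $P$ and $K$ as $u$, and
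\[
H(f)-V(k)=[P_0/P(k)]^2\,[S(\tilde f)-S(u)].
\]
After a change of phase and a translation, write $\tilde f=u+w$ with $w=w_1+iw_2$, $\int uw_2=0$ and $\langle w_1,\partial_iu\rangle=0$. The equality of norms gives $\langle w_1,u\rangle=O(\|w\|^2)$. The quadratic part of $S(\tilde f)-S(u)$ is
\[
\int w_1Lw_1+\int w_2(-\nabla^2+\lambda-n)w_2 .
\]
The first term is coercive on the constraints by Eq.~(\ref{kernel}) and $\mathcal B\le1$ on $u^\perp$. The second is coercive because $u$ is the isolated ground state of its operator. This proves Eq.~(\ref{coercive}).

Suppose that $\dot P>0$ at the soliton with $k=k_1$. Then $V''(k_1)>0$ for $P_0=P(k_1)$. Fix a small $\delta>0$. For initial data close enough to the soliton, the conserved $H$ lies below $V(k_1\pm\delta)$, where $V$ is taken at the conserved power. So $k(z)=K(\varphi)/P(\varphi)$ stays within $\delta$ of $k_1$. Equation~(\ref{coercive}) then keeps $\varphi$ within $C\delta$ of the orbit, and the soliton is stable.

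Suppose instead that $\lambda\le\lambda_*$ at $k=k_1$, and put $P_0=P(k_1)$. For $k<k_1$ the function $\vartheta$ is positive and decreasing. Take the radial initial value $\psi_{k_2}$, with $k_2<k_1$ arbitrarily close to $k_1$. Assume that the solution stays within a small fixed distance $\delta$ of the orbit. By symmetry it stays within $C\delta$ of the centered orbit. From $V(k(z))\le H=V(k_2)$ and continuity we get $k(z)\le k_2$.

Write $\varphi=e^{i\theta}(\psi+w_1+iw_2)$, with $\psi=\psi_{k(z)}$ and $\int\psi w_2=0$. The proof of Eq.~(\ref{coercive}) gives
\begin{equation}\label{wsmall}
\|w\|^2\le C[V(k_1)-V(k)]\le C\delta\,\vartheta(k).
\end{equation}
Since $\varphi$ and $\psi$ have the same $P$ and $K$, both $\int\psi w_1$ and $\int\nabla\psi\cdot\nabla w_1$ are $O(\|w\|^2)$. Conservation of $H$ gives
\[
P_0\,\partial_zk=2\int\nabla(R*|\varphi|^2)\cdot\operatorname{Im}(\varphi^*\nabla\varphi)=O(\|w\|).
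\]
Put $J(f)=-\nabla^2f-(R*|f|^2)f$ and $\omega=\lambda P_0/P(k)$. Equation~(\ref{sol}) becomes
\begin{equation}\label{psi}
J(\psi)+\omega\psi=-\vartheta\nabla^2\psi .
\end{equation}
With $J_\psi$ the real linearization of $J$, the real part of Eq.~(\ref{nnlse}) reads, in $H^{-1}$,
\[
-\partial_zw_2=(\partial_z\theta-\omega)(\psi+w_1)-\vartheta\nabla^2\psi+(J_\psi+\omega)w_1+O(\|w\|^2).
\]
Pairing it with $\psi$ gives $\partial_z\theta-\omega=O(\vartheta+\|w\|)$.

Next we pair it with $\psi'=\partial_k\psi$. We have $\int\psi\psi'=0$ and $\int\nabla\psi\cdot\nabla\psi'=P_0/2$. The derivative of Eq.~(\ref{psi}) is
\[
(J_\psi+\omega)\psi'=-\omega'\psi-\vartheta'\nabla^2\psi-\vartheta\nabla^2\psi'.
\]
Using Eq.~(\ref{wsmall}) and $\|w\|\le C\delta$, we find for small $\delta$
\[
-\frac d{dz}\int\psi'w_2=\frac{P_0}2\vartheta+O(\vartheta\|w\|+\|w\|^2)\ge\frac{P_0}4\vartheta(k_2)>0 .
\]
This is impossible for all $z>0$, because the integral is bounded. The soliton is therefore unstable.

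Thus \emph{a soliton is stable exactly when it is a local minimum of $V$}. This proves (C), apart from the limit $D\to\infty$ treated in Sec.~\ref{remarks}.

\subsection{The Yukawa response}\label{yukawa}

Let $D=3$ and $R=e^{-r}/(4\pi r)$. Other screening lengths reduce to this one by scaling. We use the following results of Ref.~\cite{Lv}.
\begin{itemize}
\item For every $\lambda>0$ the positive solution is unique up to translation, radial, and analytic in $\lambda$ [Theorem 1.3(a), due to Chen and Wang~\cite{ChenWang}].
\item The power tends to infinity as $\lambda\to0$ and as $\lambda\to\infty$ [Theorem 1.3(b)].
\item The soliton is stable if $\dot P>0$ and unstable if $\dot P<0$ (Theorem 1.5).
\end{itemize}

The convergence argument for the iteration (\ref{iter}) applies without change. Indeed, $R$ is positive and radially decreasing, its Fourier transform is positive, and $R\in L^1\cap L^2$ gives the required continuity with $q=4$. With uniqueness, Eq.~(\ref{ratio}) follows.

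Now $R*{}=\int_0^\infty e^{-\ell}e^{\ell\nabla^2}d\ell$. The edges of the tree that come from $R$ therefore also have variable lengths, with the weight $e^{-\ell_e}$. For these edges we replace $\lambda$ by $1$ in Eq.~(\ref{update}) and in Doeblin's bound. The conductances are still complete Bernstein functions of $\lambda$, so Eq.~(\ref{cbf}) holds.

If $\nu$ were zero, $\dot k$ would be constant. By Eq.~(\ref{slope}), whose derivation is valid for this response too, $P$ would be monotone, which contradicts its two limits. Hence $\ddot k<0$, and $P$ has exactly one critical point, a nondegenerate minimum. This proves (D) and the conjecture of Ref.~\cite{Lv}. Every power above the minimum carries exactly two solitons, one stable and one unstable.

\section{Two remarks}\label{remarks}

We return to the Gaussian response. The first remark compares the exact threshold with the variational one, and the second concerns the scope of the method.

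\subsection{The exact criterion and the variational criterion}

Replacing $F$ in Eq.~(\ref{potential}) by the lower bound in Eq.~(\ref{FG}), with $k=D/q_w^2$, reproduces the generalized potential of Ref.~\cite{Liang}. For that approximation $\beta=1$, and the expression (\ref{exact}) gives the criterion (\ref{old}). True solitons have $\beta<1$. The criterion (\ref{old}) therefore misclassifies the nonempty interval $(D-2)/4<\sigma^2\le\sigma_*^2$, where the solitons are unstable.

The relative error vanishes as $D\to\infty$. Put $p_j=P^{-1}\int u^2e^{-r^2}r^{2j}/j!$, so that $\sum_jp_j=1$. For $D\ge2$, Eq.~(\ref{series}) gives
\[
F=\sum_{j\ge0}\frac{j!}{(D/2)_j}\,p_j^2\le p_0^2+\frac2D .
\]
For $D\ge4$, Hardy's inequality gives $P^{-1}\int u^2r^{-2}\le y\equiv4k/(D-2)^2$. Equation~(\ref{ksig}) and (A) give $k_0\le D(D-4)/4$, so every $y\ge1$ occurs on the branch.

For $y\ge1$, the tangent to $t\mapsto e^{-1/t}$ at $t=y$ is increasing and lies above the whole graph. Hence $p_0\le e^{-1/y}$. Together with Eq.~(\ref{FG}), this shows that $F\to e^{-2/y}$ for every fixed $y\ge1$. Since $\log F$ is concave in $\log y$, its derivative converges as well, and $\alpha\to2/y$ for $y>1$.

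By $F'=2/P$, the function $F$ is convex below the threshold. Its limit $e^{-2/y}$ is strictly concave for $y>1$. For any $y_1>1$, the threshold must therefore lie below $y_1$ when $D$ is large. It follows that $\liminf\alpha(\lambda_*)\ge2/y_1$. Letting $y_1\to1$ and using $\alpha<2$, we get $\alpha(\lambda_*)\to2$. By Eq.~(\ref{sigma}), this is the limit stated in Eq.~(\ref{window}).

\subsection{Scope of the method}

The argument locates the threshold but does not evaluate it. For pulsed beams it gives $1/4<\sigma_*^2<1/2$. Only positive solitons have been considered, and nothing is claimed about vortices or multipoles.

Stieltjes properties of individual Feynman integrals have been studied recently~\cite{Brochet}. The property used here concerns a ratio of two such integrals. It is of the kind that characterizes generalized gamma convolutions~\cite{Bondesson}. Our proof relies on the edge lengths being fixed or exponentially weighted, and so it does not cover an arbitrary response function.

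\section{Conclusion}\label{conclusion}

For the NNLSE with the Gaussian response, the solitons form a single nondegenerate branch in every dimension. Along it the mean induced index is strictly concave in the propagation constant. For $D\ge3$ this leaves exactly one change of stability, at the minimum of the power, with $(D-2)/4<\sigma_*^2<(D-2)/2$. The stable solitons are precisely the local minima of an exact generalized potential. The same concavity gives a single turning point for the three-dimensional Yukawa response.

\begin{thebibliography}{99}
\bibitem{Bang} O. Bang, W. Krolikowski, J. Wyller, and J. J. Rasmussen, Phys. Rev. E \textbf{66}, 046619 (2002).
\bibitem{Liang} G. Liang, Q. Guo, Y. Li, and Z. Ren, \emph{Application of the Hamiltonian formulation to nonlinear light-envelope propagations}, arXiv preprint (March 2015).
\bibitem{VK} N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. \textbf{16}, 783 (1973).
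\bibitem{Lieb} E. H. Lieb, Stud. Appl. Math. \textbf{57}, 93 (1977).
\bibitem{Lenzmann} E. Lenzmann, Anal. PDE \textbf{2}, 1 (2009).
\bibitem{Fan} S. Fan, G.-D. Li, and J. Zhang, arXiv:2611.02980.
\bibitem{Xia} J. Xia, C. Zhang, and X. Zhang, arXiv:2611.05138.
\bibitem{ChenWang} Chen and Wang, reference 9 of Ref.~\cite{Lv}; used here in the form stated in Theorem 1.3(a) of that paper.
\bibitem{Lv} Z. Lv and Y. Zhang, \emph{The Yukawa--Hartree problem at fixed mass: sharp binding threshold, uniqueness of ground states, and screened boson stars}, arXiv:2612.10957.
\bibitem{MaZhao} L. Ma and L. Zhao, Arch. Ration. Mech. Anal. \textbf{195}, 455 (2010).
\bibitem{Pet} V. I. Petviashvili, Sov. J. Plasma Phys. \textbf{2}, 257 (1976).
\bibitem{Journee} M. Journ\'ee, Yu. Nesterov, P. Richt\'arik, and R. Sepulchre, J. Mach. Learn. Res. \textbf{11}, 517 (2010).
\bibitem{Karlin} S. Karlin, \emph{Total Positivity} (Stanford University Press, 1968).
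\bibitem{MV} C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. \textbf{73}, 350 (2020).
\bibitem{SSV} R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed. (de Gruyter, 2012).
\bibitem{Shannon} C. E. Shannon and D. W. Hagelbarger, J. Appl. Phys. \textbf{27}, 42 (1956).
\bibitem{Tanner} M. A. Tanner and W. H. Wong, J. Am. Stat. Assoc. \textbf{82}, 528 (1987).
\bibitem{Weinstein} M. I. Weinstein, Commun. Pure Appl. Math. \textbf{39}, 51 (1986).
\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. \textbf{74}, 160 (1987).
\bibitem{Ohta} M. Ohta, J. Funct. Anal. \textbf{261}, 90 (2011).
\bibitem{Maeda} M. Maeda, J. Funct. Anal. \textbf{263}, 511 (2012).
\bibitem{Brochet} H. Brochet \emph{et al.}, \emph{The Stieltjes bootstrap for Feynman integrals}, arXiv:2609.37536.
\bibitem{Bondesson} L. Bondesson, \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities} (Springer, 1992).
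\end{thebibliography}

\end{document}
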